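\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\dx}[1]{\,\mathrm d#1}
\newcommand{\ini}{^{\mathrm{in}}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\div}{\nabla\cdot}

\title[Phenotype and inviscid limits: a short proof]{A Short Proof of the Continuous Phenotype and Inviscid Limits in Tissue Growth Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

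\begin{abstract}
We consider a tissue made of $N$ phenotypes which move according to Brinkman's law with viscosity $\nu$. D\k{e}biec, Mandal, and Schmidtchen identified the limit $N\to\infty$, both for fixed $\nu$ and jointly with $\nu\to0$. We give a short proof of both results, valid for every weak solution. It rests on one identity, applied to powers of the density. The square gives strong convergence of the velocity away from vacuum, a concave power controls the vacuum, and H\"older's inequality joins the two. We also show that a uniform bound on the individual phenotypes, which enters the original statement of the joint limit, requires a condition on the initial data, and that the limit equation holds without it.
\end{abstract}

\maketitle

\section{Introduction}

Cells in a growing tissue differ in how fast they divide, but they compete for the same space and are displaced by the same pressure. If $n(x,t;a)$ is the density of cells with trait $a\in[0,1]$, a basic model for this situation is
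\[
 \partial_t n-\div(n\nabla W)=nG(\rho;a),\qquad -\nu\Delta W+W=\rho:=\int_0^1 n\dx a .
\]
The viscosity $\nu$ may be positive or zero, and the trait may take finitely many values or a continuum of them. We first recall what is known about these variants and the passages between them.

\medskip\noindent\textbf{Darcy's Law}\\
For $\nu=0$ the total density solves a porous medium equation with growth \cite{BD}, while each phenotype is merely transported and may oscillate. Existence proofs therefore aim at strong compactness of the pressure gradient. It comes from Aronson--B\'enilan estimates in \cite{GPS}, and from convergence of the dissipated energy in \cite{PX,Jac} and, for a continuous trait, in \cite{Dav}.

\medskip\noindent\textbf{Brinkman's Law}\\
For $\nu>0$ the velocity is smoother \cite{PV}, but the total density is no longer regularised. For several species, its compactness has been obtained by the method of Belgacem and Jabin \cite{BJ}, see \cite{DPSV}.

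\medskip\noindent\textbf{Inviscid Limit}\\
The limit $\nu\to0$ was proved in \cite{DDMS} by comparing an inequality for the entropy $\int\rho\log\rho$ with an entropy equality for the limit. Elbar and Skrzeczkowski \cite{ES} treated superlinear power-law pressures by the same scheme, and for the linear pressure considered here they refer back to the logarithm. David, Jacobs, and Kim \cite{DJK} found that a large class of convex energies is dissipated, and used this to cover general pressure laws.

\medskip\noindent\textbf{Phenotype Limit}\\
The passage from $N$ traits to a continuum is due to D\k{e}biec, Mandal, and Schmidtchen \cite{DMS}. They regularise the system, remove the regularisation with the Belgacem--Jabin commutator estimate, and carry a localised entropy inequality through this limit. They then compare entropies, treating the logarithm in the reaction term by Egorov's theorem. Lai and Lu \cite{LL} have since added the incompressible limit, for families of bounded weak solutions.

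\medskip\noindent\textbf{Goal of this work}\\
We reprove the two main theorems of \cite{DMS} without the parabolic regularisation, the Belgacem--Jabin theory, or the logarithmic entropy.
\begin{enumerate}
\item \textbf{Joint Limit.} The balance of $\int\rho^2$ dissipates $\iint W|\nabla W|^2$. Its counterpart for the limit equation is the ordinary chain rule in $L^2$, and its reaction term is a product of a strongly and a weakly convergent sequence. So the velocity converges strongly with weight $W$. The balance of $\int\rho^\theta$, with $\theta<1$, bounds $\iint W^{\theta-1}|\nabla W|^2$, and H\"older's inequality then removes the weight.
\item \textbf{Continuous Phenotype Limit.} The balance of $\iint n^2$ gives a Gronwall inequality for the defect of strong convergence, which is zero initially.
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{lem:ren} is due to DiPerna and Lions \cite{DL}, and propagating a defect by renormalisation is a method of \cite{DL,Lio}. Identity~\eqref{eq:energy} is the linear-pressure case of the energy equations of \cite{DJK}. That paper also uses one energy to obtain weighted convergence and another to exclude concentration of the gradient. Gradient bounds with a weight singular at vacuum appear in \cite{GPS}, and sublinear powers serve as entropies for a Brinkman system in \cite{HJ}. Comparing a phenotype with a multiple of the total density is an idea of \cite{DMS}. Our contribution is the short route through the powers $2$ and $\theta$, its combination with a direct argument for fixed $\nu$, and the treatment of unbounded phenotypes (Remark~\ref{rem:B}). All the borrowed statements that we use are proved below.

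Section~\ref{sec:setting} states the results and Section~\ref{sec:est} contains the estimates. The two limits are taken in Sections~\ref{sec:joint} and~\ref{sec:fixed}. Section~\ref{sec:concl} closes with a counterexample.

\section{Notation, definitions, and main results}\label{sec:setting}

\subsection{Notation}
Fix $T>0$ and put $Q=\Rd\times(0,T)$. We write $\norm{\cdot}_p$ for the norm of $L^p(\Rd)$, and $\int$ and $\iint$ for integrals over $\Rd$ and $Q$. The assumptions are those of \cite{DMS}, where $\rho$ is denoted by $\underline n$.

\medskip\noindent\textbf{Growth rates.}
The function $G=G(s;a)$ belongs to $C^1(\R\times[0,1])$ and satisfies $\partial_sG\le-\alpha<0$. Each $G(\cdot\,;a)$ has a positive zero, and the supremum $\bar n$ of these zeros is finite. We set
\[
 \gamma=\max_a G(0;a),\qquad L=\bar n e^{\gamma T},\qquad \beta=\max_{[0,L]\times[0,1]}\big(|G|+|\partial_sG|+|\partial_aG|\big).
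\]

\medskip\noindent\textbf{Initial data.}
The function $n\ini(x;a)$ is measurable in $x$ and continuous in $a$, with $0\le n\ini\le\bar n$ and $\sup_a\int(1+|x|^2)n\ini(x;a)\dx x<\infty$. By dominated convergence on balls and the moment bound, $a\mapsto n\ini(\cdot\,;a)$ is uniformly continuous with values in $L^1\cap L^2(\Rd)$.

\medskip\noindent\textbf{The systems.}
Let $a_N=\max\{\lceil aN\rceil,1\}/N$ and $a_\infty=a$. For $\nu\geq0$ and $N\le\infty$ we consider
\begin{equation}\label{eq:S}
\left\{
\begin{aligned}
 &\partial_tn-\div(n\nabla W)=F:=nG(\rho;a_N),\qquad n(0;a)=n_N\ini(a):=n\ini(\cdot\,;a_N),\\
 &W=K_\nu\star\rho,\qquad \rho=\int_0^1n\dx a .
\end{aligned}
\right.
\end{equation}
Here $K_\nu\ge0$ is the fundamental solution of $1-\nu\Delta$, which has unit mass, and $W=\rho$ if $\nu=0$. For finite $N$ the unknown depends on $a$ only through $a_N$, so that \eqref{eq:S} is the $N$-species system. Let $\rho_N\ini$ and $\rho\ini$ be the integrals in $a$ of $n_N\ini$ and $n\ini$. Then $n_N\ini(a)\to n\ini(a)$, uniformly in $a$, and $\rho_N\ini\to\rho\ini$, both in $L^1\cap L^2(\Rd)$.

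We say that $u\in L^\infty(0,T;L^1(\Rd))$ \emph{solves} $\partial_tu-\div(uV)=f$ with datum $u\ini$ if $uV,f\in L^1(Q)$ and
\begin{equation}\label{eq:weak}
 \int u(t)\phi=\int u\ini\phi+\int_0^t\!\!\int\big(f\phi-uV\cdot\nabla\phi\big)\qquad\text{for all }t\in[0,T],\ \phi\in C_c^\infty(\Rd).
\end{equation}
This implies the usual formulation with test functions in $C_c^\infty(\Rd\times[0,T))$. For bounded $u$ the two are equivalent, after changing $u$ on a null set of times. By approximation, \eqref{eq:weak} holds for all bounded Lipschitz $\phi$.

\begin{definition}[Weak solutions]\label{def:weak}
A \emph{weak solution} of \eqref{eq:S} is a function $n\ge0$ such that, for almost every $a$, $n(\cdot\,;a)$ lies in $L^\infty(0,T;L^1\cap L^\infty(\Rd))$ and solves the first line of \eqref{eq:S}. If $\nu=0$ we also require $\rho\in L^2(0,T;H^1(\Rd))$.
\end{definition}

\subsection{Main results}
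Let $\nu_k>0$, let $N_k\to\infty$ be integers, and let $n_k$ be \emph{any} weak solution of \eqref{eq:S} with parameters $(\nu_k,N_k)$. We write $\rho_k,W_k,F_k$ for the associated quantities. Such solutions exist by Proposition~\ref{prop:exist}, which the proofs of the theorems do not use. We shall refer to the convergence
\begin{equation}\label{eq:star}
 n_k(\cdot\,;a)\stackrel{\star}{\wto}n(\cdot\,;a)\quad\text{in }L^\infty(0,T;L^p(\Rd)),\quad\text{for all }p\in[1,\infty],\ a\in[0,1],
\end{equation}
understood against test functions in $L^1(0,T;L^{p'}(\Rd))$, and to the bound
\begin{equation}\label{eq:B}\tag{B}
 \sup_k\norm{n_k}_{L^\infty(Q\times(0,1))}<\infty .
\end{equation}

\begin{theorem}[Continuous phenotype limit]\label{thm:fixed}
Let $\nu_k=\nu>0$ be fixed. Then \eqref{eq:B} holds. There is a weak solution $n$ of \eqref{eq:S} with parameters $(\nu,\infty)$ such that, along a subsequence, \eqref{eq:star} holds and
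\[
 n_k\to n\ \text{ in }L^2(Q\times(0,1)),\qquad \rho_k\to\rho\ \text{ in }L^2(Q),\qquad W_k\to K_\nu\star\rho\ \text{ in }L^2(0,T;H^1(\Rd)).
\]
\end{theorem}

\begin{theorem}[Joint limit]\label{thm:joint}
Let $\nu_k\to0$. There are a subsequence and a function $n\ge0$, with $\rho=\int_0^1n\dx a$ in $L^\infty(0,T;L^1\cap L^\infty(\Rd))\cap L^2(0,T;H^1(\Rd))$, such that the following hold.
\begin{enumerate}[(i)]
\item For all $t$ and $a$ we have $n_k(t;a)\wto n(t;a)$ in $L^1(\Rd)$. Moreover
\[
 \rho_k\to\rho\ \text{ in }L^2(Q),\qquad W_k\to\rho\ \text{ in }L^2(0,T;H^1(\Rd)),
\]
and, for almost every $a$, $n(\cdot\,;a)$ solves $\partial_tn-\div(n\nabla\rho)=nG(\rho;a)$ with datum $n\ini(\cdot\,;a)$.
\item If the solutions satisfy \eqref{eq:B}, then \eqref{eq:star} holds and $n$ is a weak solution of \eqref{eq:S} with parameters $(0,\infty)$ in the sense of Definition~\ref{def:weak}.
\item The bound \eqref{eq:B} holds if $n_N\ini\le A\rho_N\ini$ for some $A$ and all $N$.
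\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statements]\label{rem:B}
Theorems 2.5 and 2.6 of \cite{DMS} concern the solutions of Lemma 2.3 there, and \eqref{eq:B} is property (ii) of that lemma. They are therefore contained in Theorems~\ref{thm:fixed} and~\ref{thm:joint}. However, the proof of that property in \cite[Proposition 3.2]{DMS} tacitly uses an initial ordering as in Theorem~\ref{thm:joint}(iii). Some condition is necessary: Proposition~\ref{prop:counter} gives admissible data for which \eqref{eq:B} fails and every phenotype is unbounded in the joint limit. For this reason we separate the $L^\infty$ assertions from part (i), which needs no extra hypothesis.
\end{remark}

\section{Weak solutions and the energy identity}\label{sec:est}

\subsection{Renormalisation}

\begin{lemma}\label{lem:ren}
Let $W\in L^\infty(0,T;H^2(\Rd))$ and $u,f\in L^\infty(0,T;L^1\cap L^\infty(\Rd))$, and let $u$ solve $\partial_tu-\div(u\nabla W)=f$. For $\Phi\in C^1(\R)$ with $\Phi(0)=0$, put $P(s)=s\Phi'(s)-\Phi(s)$. Then, for every $t$,
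\begin{equation}\label{eq:ren}
 \int\Phi(u(t))=\int\Phi(u\ini)+\int_0^t\!\!\int\big(P(u)\Delta W+\Phi'(u)f\big).
\end{equation}
In particular, if $f\le\beta u+g$ on $\{u>0\}$ with $g\geq0$, then
\begin{equation}\label{eq:kato}
 \norm{u_+(t)}_1\le e^{\beta t}\big(\norm{u\ini_+}_1+\norm{g}_{L^1(Q)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Mollifying in space with a standard kernel $\eta_\epsilon$ gives $\partial_tu_\epsilon=\div(u_\epsilon\nabla W)+f_\epsilon+r_\epsilon$, where
\[
 r_\epsilon(x)=\int u(x-y)\big(\nabla W(x-y)-\nabla W(x)\big)\cdot\nabla\eta_\epsilon(y)\dx y-u_\epsilon(x)\Delta W(x).
\]
At a fixed time, $\norm{r_\epsilon}_1\le C\norm{u}_2\norm{D^2W}_2$. If $u\in C_c^\infty$, then $r_\epsilon=\eta_\epsilon\star\div(u\nabla W)-\div(u_\epsilon\nabla W)$ tends to zero in $L^1$. By density the same holds for $u\in L^2$, and so $r_\epsilon\to0$ in $L^1(Q)$. Multiply by $\Phi'(u_\epsilon)$, use $\int\Phi'(u_\epsilon)\div(u_\epsilon\nabla W)=\int P(u_\epsilon)\Delta W$, and let $\epsilon\to0$ to get \eqref{eq:ren}.

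For \eqref{eq:kato}, take $\Phi(s)=(s_+^2+\delta^2)^{1/2}-\delta$. Then $|P(s)|\le|s|$ and $P\to0$ as $\delta\to0$. Thus $\norm{u_+(t)}_1=\norm{u\ini_+}_1+\int_0^t\int_{\{u>0\}}f$, and Gronwall's lemma applies.
\end{proof}

\subsection{Uniform estimates in $\nu$ and $N$}
Let $n$ be a weak solution with $\nu>0$ and $N<\infty$. In this subsection, constants do not depend on $\nu$ or $N$. The total density solves
\begin{equation}\label{eq:rho}
 \partial_t\rho-\div(\rho\nabla W)=R:=\int_0^1F\dx a,
\end{equation}
and $W\in L^\infty(0,T;H^2(\Rd))$. Apply \eqref{eq:ren} to $\rho$ with $\Phi\in C^2$. Write $P(\rho)=P(W)+(P(\rho)-P(W))$, integrate by parts in the first term, and use $\nu\Delta W=W-\rho$ in the second. This gives the \emph{energy identity}
\begin{equation}\label{eq:energy}
\begin{aligned}
 \int\Phi(\rho(t))+\int_0^t\!\!\int\Big(P'(W)|\nabla W|^2&+\frac1\nu\big(P(\rho)-P(W)\big)(\rho-W)\Big)\\
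 &=\int\Phi(\rho_N\ini)+\int_0^t\!\!\int\Phi'(\rho)R .
\end{aligned}
\end{equation}
Since $P'(s)=s\Phi''(s)$, both terms in the large bracket are nonnegative for convex $\Phi$ and nonpositive for concave $\Phi$. Fix $\theta\in(\frac d{d+2},1)$.

\begin{proposition}[The total density]\label{prop:total}
We have $0\le\rho,W\le L$, and the quantities
\[
 M=\sup_{t}\int(1+|x|^2)\rho(t),\qquad D=\iint\Big(W^{\theta-1}|\nabla W|^2+\frac{(\rho-W)^2}{\nu}\Big)
\]
are uniformly bounded. So is $\iint|\nabla W|^2\le L^{1-\theta}D$.
\end{proposition}

Here $W^{\theta-1}|\nabla W|^2$ is read as zero on $\{W=0\}$, where $\nabla W=0$ almost everywhere.

\begin{proof}
Take $\Phi(s)=|s|^p$, $p\geq2$, in \eqref{eq:energy}. Since $R\le\gamma\rho$, Gronwall's lemma gives $\norm{\rho(t)}_p\le e^{\gamma t}\norm{\rho_N\ini}_p$. Letting $p\to\infty$ we get $\rho\le L$. Hence $W\le L$, $|F|\le\beta n$, and $|R|\le\beta\rho$.

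Next, test \eqref{eq:rho} with $\phi=\min\{1+|x|^2,m\}$, for which $|\nabla W||\nabla\phi|\le\phi+|\nabla W|^2$. Applying Gronwall's lemma and letting $m\to\infty$ yields
\begin{equation}\label{eq:M}
 M\le C\Big(1+\iint|\nabla W|^2\Big)<\infty .
\end{equation}

Finally, take $\Phi(s)=(s+\delta)^\theta-\delta^\theta$ for $s\ge0$. Then $0\le s\Phi'(s)\le\Phi(s)\le s^\theta$, and $-P'(s)=\theta(1-\theta)s(s+\delta)^{\theta-2}$ increases to $\theta(1-\theta)s^{\theta-1}$ as $\delta\downarrow0$. On $(0,L]$ this limit is bounded below by a positive constant. So \eqref{eq:energy} and monotone convergence give the first inequality in
\[
 D\le C\sup_t\int\rho^\theta\le CM^\theta\Big(\int(1+|x|^2)^{-\frac{\theta}{1-\theta}}\dx x\Big)^{1-\theta}.
\]
The second is H\"older's inequality, and the last integral is finite by the choice of $\theta$. Together with \eqref{eq:M} this gives $M\le C(1+M^\theta)$, which bounds $M$ and then $D$.
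\end{proof}

\begin{proposition}[The individual phenotypes]\label{prop:indiv}
There is a nondecreasing function $\omega$, independent of $\nu$ and $N$, with $\omega(0+)=0$, such that for all $t,a,b$ and all $A\ge0$,
\begin{align}
 \norm{(n(t;a)-Ae^{2\beta t}\rho(t))_+}_1&\le e^{\beta t}\norm{(n_N\ini(a)-A\rho_N\ini)_+}_1,\label{eq:dom}\\
 \norm{n(t;a)-n(t;b)}_1&\le\omega\big(|a-b|+N^{-1}\big).\label{eq:cont}
\end{align}
\end{proposition}

\begin{proof}
The function $u=n(\cdot\,;a)-Ae^{2\beta t}\rho$ has source $F-Ae^{2\beta t}(2\beta\rho+R)\le\beta u$, so \eqref{eq:kato} gives \eqref{eq:dom}. The case $A=0$ bounds $\norm{n(t;a)}_1$ uniformly. The function $u=n(\cdot\,;a)-n(\cdot\,;b)$ has source bounded in modulus by $\beta|u|+\beta|a_N-b_N|\,n(\cdot\,;b)$. Now \eqref{eq:cont} follows from \eqref{eq:kato} for $\pm u$ and the continuity of the data in $a$.
\end{proof}

\subsection{Weak compactness}
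The next statement serves for both limits.

\begin{proposition}\label{prop:weak}
Let $\nu_k>0$ be arbitrary and $N_k\to\infty$. There are functions $n$ and $F$, with $|F|\le\beta n$, such that along a subsequence, with $\rho=\int_0^1n\dx a$,
\[
 n_k(t;a)\wto n(t;a),\quad\rho_k(t)\wto\rho(t)\ \text{ in }L^1(\Rd)\text{ for all }t,a,\qquad F_k\wto F\ \text{ in }L^1(Q\times(0,1)).
\]
Moreover:
\begin{enumerate}[(a)]
\item If $\nabla W_k\to V$ in $L^2(Q)$, then, for almost every $a$, $n(\cdot\,;a)$ solves $\partial_tn-\div(nV)=F$ with datum $n\ini(\cdot\,;a)$.
\item If $\rho_k\to\rho$ in $L^2(Q)$, then $F=nG(\rho;a)$.
\item If \eqref{eq:B} holds, then $n(\cdot\,;a)\in L^\infty(0,T;L^1\cap L^\infty(\Rd))$ for all $a$, and \eqref{eq:star} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t$ and $a$. As $k\to\infty$, the right-hand side of \eqref{eq:dom} tends to $e^{\beta t}\norm{(n\ini(a)-A\rho\ini)_+}_1$. This is small for large $A$ because, by continuity in $a$, $n\ini(x;a)=0$ wherever $\rho\ini(x)=0$. Thus, up to a small error in $L^1$, $n_k(t;a)$ is dominated by a multiple of $\rho_k(t)$, which is bounded and tight. By the Dunford--Pettis theorem, $(n_k(t;a))_k$ is relatively weakly compact in $L^1(\Rd)$.

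To find one subsequence for all $(t,a)$, let $g_k(t,a)=\int n_k(t;a)\phi$ with $\phi\in C_c^\infty(\Rd)$. Given $|a-b|\le h\le1$, take an interval in $[0,1]$ of length $h$ containing $a$ and $b$. By \eqref{eq:cont}, $g_k(t,a)$ and $g_k(t,b)$ are close to the mean of $g_k(t,\cdot)$ over this interval. By \eqref{eq:weak}, the time derivative of that mean is at most $C_\phi h^{-1}\int\rho_k(1+|\nabla W_k|)$ in modulus, which is bounded in $L^2(0,T)$. Hence
\[
 |g_k(t,a)-g_k(s,b)|\le C_\phi\big(\omega(h+N_k^{-1})+h^{-1}|t-s|^{1/2}\big).
\]
The Arzel\`a--Ascoli argument gives a subsequence along which $g_k$ converges everywhere to a continuous function, for a countable dense set of $\phi$. Therefore $n_k(t;a)\wto n(t;a)$ for all $(t,a)$. The limit is weakly continuous in $(t,a)$, so it has a jointly measurable representative. Dominated convergence gives $\rho_k(t)\wto\rho(t)$, and $n_k\wto n$ in $L^1(Q\times(0,1))$. Since $|F_k|\le\beta n_k$, a further subsequence of $F_k$ converges weakly.

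(a) Multiply \eqref{eq:weak} for $n_k(\cdot\,;a)$ by $\psi\in L^\infty(0,1)$ and integrate in $a$. The functions $\int_0^1\psi n_k\dx a$ are dominated by $C\rho_k$, so they converge weakly in $L^2(Q)$, and every term passes to the limit. As $\psi$ is arbitrary, \eqref{eq:weak} holds for $n(\cdot\,;a)$, for given $(t,\phi)$ and almost every $a$. Note that $nV\in L^1(Q\times(0,1))$, since $\rho V\in L^1(Q)$. By continuity, countably many $(t,\phi)$ suffice.

(b) The $L^1$ norm of $F_k-n_kG(\rho;a)$ is at most $\beta\iint\rho_k(|\rho_k-\rho|+N_k^{-1})\to0$, and $G(\rho;a)$ is bounded.

(c) The functions $n_k(t;a)$ are uniformly bounded in $L^1\cap L^\infty$, so $n(t;a)$ obeys the same bound, and $n_k(t;a)\to n(t;a)$ against every function in $L^{p'}(\Rd)$. Apply dominated convergence in $t$.
\end{proof}

\section{The joint limit}\label{sec:joint}

We prove Theorem~\ref{thm:joint} along the subsequence of Proposition~\ref{prop:weak}. Note that $R_k=\int_0^1F_k\dx a$ converges weakly in $L^2(Q)$ to $R=\int_0^1F\dx a$.

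\subsection{Compactness of the total density}
Since $\rho_k(t)\wto\rho(t)$ in $L^1(\Rd)$, the spatial Fourier transforms $\widehat W_k=\widehat\rho_k/(1+\nu_k|\xi|^2)$ converge to $\widehat\rho$ pointwise and boundedly. By Proposition~\ref{prop:total}, $\int_0^T\int_{|\xi|>r}|\widehat W_k|^2\le Cr^{-2}$ and $\iint(\rho_k-W_k)^2\le C\nu_k$. Hence $\rho\in L^2(0,T;H^1(\Rd))$ and
\begin{equation}\label{eq:first}
 W_k\to\rho,\qquad\rho_k\to\rho,\qquad\nabla W_k\wto\nabla\rho\qquad\text{in }L^2(Q).
\end{equation}

\subsection{Strong convergence of the velocity}
By \eqref{eq:first} we can pass to the limit in \eqref{eq:rho}, at every time in \eqref{eq:weak}. So $\rho$ solves $\partial_t\rho-\div(\rho\nabla\rho)=R$ with datum $\rho\ini$, and $\partial_t\rho\in L^2(0,T;H^{-1})$. Recall the standard chain rule \cite[Chapter III, Lemma 1.2]{Tem}: a function $u\in L^2(0,T;H^1)$ with $\partial_tu\in L^2(0,T;H^{-1})$ lies in $C([0,T];L^2)$ and satisfies $\frac{\mathrm d}{\mathrm dt}\norm u_2^2=2\langle\partial_tu,u\rangle$. It gives
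\[
 \iint\rho|\nabla\rho|^2=\tfrac12\norm{\rho\ini}_2^2-\tfrac12\norm{\rho(T)}_2^2+\iint\rho R .
\]
On the other hand, \eqref{eq:energy} with $\Phi(s)=s^2/2$ gives
\[
 \iint W_k|\nabla W_k|^2\le\tfrac12\norm{\rho_{N_k}\ini}_2^2-\tfrac12\norm{\rho_k(T)}_2^2+\iint\rho_kR_k .
\]
On the right, the first and last terms converge, and $\rho_k(T)\wto\rho(T)$ in $L^2(\Rd)$. Therefore
\[
 \limsup_k\iint W_k|\nabla W_k|^2\le\iint\rho|\nabla\rho|^2 .
\]
Put $z_k=\nabla W_k-\nabla\rho$. Since $W_k$ is bounded and converges in measure, $W_k\nabla\rho\to\rho\nabla\rho$ in $L^2(Q)$. Expanding the square, we obtain
\[
 \iint W_k|z_k|^2\to0 .
\]
We now remove the weight. By H\"older's inequality and Proposition~\ref{prop:total},
\[
 \Big|\iint\nabla W_k\cdot z_k\Big|\le\Big(\iint W_k^{\theta-1}|\nabla W_k|^2\Big)^{\frac12}\Big(\iint W_k|z_k|^2\Big)^{\frac{1-\theta}2}\Big(\iint|z_k|^2\Big)^{\frac\theta2}\to0 .
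\]
Also $\iint\nabla\rho\cdot z_k\to0$ by weak convergence. Subtracting the two gives $z_k\to0$ in $L^2(Q)$.

\subsection{Conclusion of the proof}
We have shown that $\rho_k\to\rho$ in $L^2(Q)$ and $W_k\to\rho$ in $L^2(0,T;H^1(\Rd))$. Part (i) now follows from Proposition~\ref{prop:weak}(a) and (b), and part (ii) from Proposition~\ref{prop:weak}(c). Under the hypothesis of (iii), estimate \eqref{eq:dom} gives $n_k\le Ae^{2\beta T}L$. \qed

\section{The limit $N\to\infty$}\label{sec:fixed}

We turn to Theorem~\ref{thm:fixed}. Constants may now depend on $\nu$.

\subsection{Convergence of the velocity}
Since $\Delta W_k\le L/\nu$, identity \eqref{eq:ren} for $n_k(\cdot\,;a)$ with $\Phi(s)=|s|^p$ gives, as $p\to\infty$, the bound $n_k\le\bar ne^{(L/\nu+\beta)T}$. So \eqref{eq:B} holds, and \eqref{eq:star} holds along the subsequence of Proposition~\ref{prop:weak}.

Let $W=K_\nu\star\rho$. As before, $\widehat W_k\to\widehat W$ pointwise and boundedly, and now $W_k$ is bounded in $L^\infty(0,T;H^2(\Rd))$. Hence $W_k\to W$ in $L^2(0,T;H^1(\Rd))$ and $\Delta W_k\wto\Delta W$ in $L^2(Q)$. By Proposition~\ref{prop:weak}(a), $n$ solves $\partial_tn-\div(n\nabla W)=F$ for almost every $a$. It remains to prove strong convergence and to identify $F$.

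\subsection{Compactness of the densities}
Let $e_k=n_k-n$, and let $\norm\cdot$ be the norm of $L^2(\Rd\times(0,1))$. Apply \eqref{eq:ren} with $\Phi(s)=s^2$ to $n_k$ and to $n$, subtract, and integrate in $a$. Since $e_k(t)\wto0$, we have $\norm{n_k(t)}^2-\norm{n(t)}^2=\norm{e_k(t)}^2+o(1)$. Thus, for each $t$,
\[
 \norm{e_k(t)}^2=o(1)+\int_0^t\!\!\int_0^1\!\!\int\Big(n_k^2\Delta W_k-n^2\Delta W+2(n_kF_k-nF)\Big).
\]
With $G=G(\rho;a)$, we split
\begin{align*}
 n_k^2\Delta W_k-n^2\Delta W&=e_k(n_k+n)\Delta(W_k-W)+e_k^2\Delta W+\big[2ne_k\Delta W+n^2\Delta(W_k-W)\big],\\
 n_kF_k-nF&=e_k(F_k-nG)+\big[e_knG+n(F_k-F)\big].
\end{align*}
The integrals of the square brackets tend to zero by weak convergence. For the other terms we use that $n_k$, $n$, and $\Delta W$ are bounded and that, at each time,
\[
 \nu\norm{\Delta(W_k-W)}_2\le\norm{\rho_k-\rho}_2\le\norm{e_k},\qquad\norm{F_k-nG}\le C\big(\norm{e_k}+N_k^{-1}\big).
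\]
Hence $\norm{e_k(t)}^2\le o(1)+C\int_0^t\norm{e_k}^2$. By Fatou's lemma, the bounded function $E(t)=\limsup_k\norm{e_k(t)}^2$ satisfies $E(t)\le C\int_0^tE$, so it vanishes. Therefore $n_k\to n$ and $\rho_k\to\rho$ in $L^2$, and $F=nG(\rho;a)$ by Proposition~\ref{prop:weak}(b). This proves Theorem~\ref{thm:fixed}. \qed

\subsection{Existence for finitely many phenotypes}
The same argument constructs solutions, which we record for completeness.

\begin{proposition}\label{prop:exist}
For $\nu>0$ and $N<\infty$, System \eqref{eq:S} has a weak solution.
\end{proposition}

\begin{proof}
For $\tau>0$, replace $\rho$ in $W$ and in $G$ by the delayed density $r_\tau(t)=\rho_\tau((t-\tau)_+)$. On successive intervals of length $\tau$ this leaves $N$ linear equations. We solve them by mollifying the coefficients, following characteristics, and taking a weak-$\star$ limit. Let $\Lambda=\sup n_N\ini$. Since $G\le\gamma$ and $\Delta W_\tau\le\sup r_\tau/\nu$, the mass grows at most like $e^{\gamma t}$, and by induction $0\le n_\tau\le2\Lambda$ up to time $\log2/(2\Lambda/\nu+\gamma)$.

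On this interval $W_\tau$ is bounded in $H^2$. So second moments are bounded as in \eqref{eq:M}, and \eqref{eq:weak} gives weak equicontinuity in time. Along a subsequence, $n_\tau(t;a)\wto n(t;a)$ and $r_\tau(t)\wto\rho(t)$ in $L^1(\Rd)$ for all $t,a$. The argument of this section now applies with $r_\tau$ in place of $\rho_k$ and with $a_N$ fixed, because continuity of translations gives
\[
 \int_0^t\norm{r_\tau-\rho}_2^2\le\int_0^t\norm{\rho_\tau-\rho}_2^2+o(1).
\]
So $n$ is a solution for a short time. By Proposition~\ref{prop:total}, any solution has a finite second moment and satisfies $n\le N\rho\le NL$. Hence the construction can be repeated with a fixed time step until $T$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proofs used only that $G$ is $C^1$ and bounded above on $[0,\infty)\times[0,1]$, and no relation between $\nu_k$ and $N_k$ was needed. We finish by showing that the bound \eqref{eq:B} cannot be deduced from the standing assumptions when $\nu_k\to0$. The reason is that a sparsely populated region, occupied by a narrow range of traits, is compressed by its neighbours.

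\begin{proposition}\label{prop:counter}
Let $d=1$ and $G(s;a)=1-s$. There are admissible initial data such that every limit in Theorem~\ref{thm:joint}(i) satisfies $n(t;a)\notin L^\infty(\R)$ for almost every $t$ and every $a$.
\end{proposition}

\begin{proof}
Let $S\subset[0,1]$ be a Cantor set of positive measure, built by removing a middle interval from every remaining interval at each step. Let $U_m$ be the open set removed at step $m$. An open interval which meets $S$ contains a component of $U_m$ for all large $m$. Choose continuous functions $\psi_m:[0,1]\to[0,1]$ such that $\epsilon_m:=\int_0^1\psi_m\to0$ and such that each $a$ satisfies $\psi_m(a)=1$ for infinitely many $m$. Set
\[
 n\ini(x;a)=\mathbf 1_S(x)+\sum_m\mathbf 1_{U_m}(x)\psi_m(a).
\]

Fix $t$ with $\rho(t)\in H^1(\R)$, so that $\rho(t)$ is continuous. The velocity $-\partial_xW_k$ is bounded and Lipschitz in $x$, and its flow $X_k$ at time $t$ is an increasing homeomorphism of $\R$. By \eqref{eq:kato} the linear equation for $n_k(\cdot\,;a)$ has only one solution, which is the one given by characteristics. Hence, for Borel sets $Y$,
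\begin{equation}\label{eq:flow}
 e^{-\beta T}\int_Yn_{N_k}\ini(a)\le\int_{X_k(Y)}n_k(t;a)\le e^{\beta T}\int_Yn_{N_k}\ini(a),
\end{equation}
and likewise for $\rho_k$.

Choose finitely many compact intervals in $\{\rho(t)>0\}$ outside which $\rho(t)$ has mass less than $e^{-\beta T}|S|/2$. By \eqref{eq:flow}, for large $k$ at least half of $S$ is mapped into their union. So, along a subsequence, one of them, $J$, satisfies $\inf_k|S\cap X_k^{-1}(J)|>0$. Along a further subsequence the intervals $X_k^{-1}(J)\cap[0,1]$ converge, and so they eventually contain a fixed open interval which meets $S$. Put $c=\min_J\rho(t)>0$.

For each large $m$, that open interval contains a component $I$ of $U_m$. Along a subsequence, the intervals $X_k(I)$ converge to an interval $I'\subset J$. By equi-integrability we may pass to the limit in \eqref{eq:flow}, which gives
\[
 c|I'|\le\int_{I'}\rho(t)\le e^{\beta T}\epsilon_m|I|,\qquad\int_{I'}n(t;a)\ge e^{-\beta T}\psi_m(a)|I| .
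\]
Therefore $\norm{n(t;a)}_\infty\ge ce^{-2\beta T}\psi_m(a)/\epsilon_m$. Let $m\to\infty$ through indices with $\psi_m(a)=1$.
\end{proof}

\end{document}
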